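# The stochastic difference equation on groups without distality or independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-anticipating solutions of $\eta_k=\xi_k\phi(\eta_{k-1})$, $k\in\mathbb Z$, for every Polish group, every continuous endomorphism $\phi$ and every noise process. For an automorphism and stationary noise with trivial remote past, the extremal solutions form a coset space $K\backslash G$ with $K$ compact, and one formula gives all solutions. For i.i.d. noise on a Lie group or a totally disconnected locally compact group, we determine $K$ from the noise law by a single series. We also give a counterexample to the main theorem of arXiv:1008.0913 as originally stated.

## 1. Introduction

Let $G$ be a Polish group, $\phi$ a continuous endomorphism of $G$, and $\xi=(\xi_k)_{k\in\mathbb Z}$ a $G$-valued process with a given law. Consider

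$$\eta_k=\xi_k\,\phi(\eta_{k-1}),\qquad k\in\mathbb Z. \tag{1}$$

Let $\mathcal F_k$ be $\sigma(\xi_j:j\le k)$ augmented by the null sets. The *remote past* is $\mathcal T=\bigcap_k\mathcal F_k$.

A *solution* is a joint law of $(\xi,\eta)$ satisfying (1) such that, for each $k$, the conditional law of $(\eta_j)_{j\le k}$ given $\xi$ is $\mathcal F_k$-measurable. This is the usual compatibility condition for weak solutions [Ku]. For independent noise it is equivalent to the customary requirement that $\xi_k$ be independent of $(\eta_j)_{j<k}$, because those variables determine $(\xi_j)_{j<k}$.

We identify a solution with the random measure $\operatorname{Law}(\eta\mid\xi)$ on $G^{\mathbb Z}$. The solutions form a convex set, whose extreme points are called *extremal*. A solution is *strong* if each $\eta_k$ is $\mathcal F_k$-measurable.

We write $\omega_K$ for the Haar probability of a compact subgroup $K$, and $g\nu$, $\nu g$ for translates of a measure. The notation $g_n\to K$ means $g_nK\to K$ in $G/K$. When $\phi$ is an automorphism and $z\in G$, put

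$$\alpha_z(g)=z\phi(g)z^{-1},\qquad z_0=e,\qquad z_{k+1}=z\phi(z_k)=z_k\phi^k(z)\quad(k\in\mathbb Z).$$

### Previous results

The following results all assume independent noise.

* **Compact groups.** The extremal solutions form a homogeneous space. This is due to Yor [Yo] for the circle, and to Akahori–Uenishi–Yano [AUY] and Hirayama–Yano [HY] for compact metrizable groups with $\phi=\mathrm{id}$. Takahashi [Ta] treated abelian groups with an automorphism. Evans–Gordeeva [EG] treated projective systems of compact groups, which include endomorphisms. Fourier analysis determines the isotropy group in the abelian case. Hirayama and Yano note that they cannot determine it from the noise law in general.
* **Distal groups.** For i.i.d. noise of law $\mu$ on a locally compact group, Raja [R1, Theorem 1.1] assumes that $G$ is pointwise distal, that $\phi$ is distal, and that a solution exists. He concludes that $\mu$ is carried by a coset $Kz=z\phi(K)$ of a compact subgroup, and that the marginal laws of the solutions are exactly
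$$\lambda_k=z_k\phi^k(\nu),\qquad \nu\text{ left }K\text{-invariant}. \tag{2}$$
* **Vector spaces.** Raja [R2] classified the solutions on $\mathbb R^d$, and gave a logarithmic moment criterion for existence in the i.i.d. case.
* **Random products.** For i.i.d. noise on a locally compact group, existence is equivalent to non-dissipation of a random walk on $G\rtimes_\phi\mathbb Z$ [R1, Cs]. Jaworski [Ja] described the groups carrying such walks. Liao [Li] proved a three-series theorem on Lie groups.

### New results

The first theorem removes compactness, distality and independence together. Let

$$\hat G=\{g\in G^{\mathbb Z}: g_k=\phi(g_{k-1})\text{ for all }k\}.$$

If $\phi$ is an automorphism, $g\mapsto g_0$ identifies $\hat G$ with $G$.

**Theorem A.** *Let $G$ be Polish, $\phi$ a continuous endomorphism, and $\xi$ arbitrary. Suppose a solution exists. Then there are a $\xi$-measurable path $Y$ satisfying (1) and a $\mathcal T$-measurable random compact subgroup $K\le\hat G$ with the following property. The map $\nu\mapsto Y\nu$ is an affine bijection from the $\mathcal T$-measurable, left $K$-invariant random probability measures on $\hat G$ onto the solutions.*

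*The extremal solutions correspond to $\nu=\omega_Kg$ with $g$ $\mathcal T$-measurable. In particular, if $\mathcal T$ is trivial, they are in bijection with $K\backslash\hat G$.*

Now let $\phi$ be an automorphism and $\xi$ stationary. A *reduction* is a triple $(K,z,W)$ consisting of a compact subgroup $K\le G$, an element $z$ with $\alpha_z(K)=K$, and a process $W_k=f(\xi_k,\xi_{k-1},\dots)$ with $f$ Borel and $G$-valued, such that

$$\xi_k\in W_k\,Kz\,\phi(W_{k-1})^{-1}\quad\text{a.s.} \tag{3}$$

**Theorem B.** *Let $G$ be Polish, $\phi$ an automorphism, and $\xi$ stationary with $\mathcal T$ trivial. A solution exists if and only if a reduction exists. In that case there is a reduction for which*

$$\operatorname{Law}(\eta_k\mid\xi)=W_k\,z_k\,\phi^k(\nu) \tag{4}$$

*defines an affine bijection from the left $K$-invariant probability measures $\nu$ on $G$ onto the solutions. We call such a reduction* complete. *For a complete reduction:*

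1. *The marginal laws are $\lambda_k=\gamma*z_k\phi^k(\nu)$, where $\gamma=\operatorname{Law}(W_0)$.*
2. *The extremal solutions correspond to $K\backslash G$, and the time shift acts on them by $Kg\mapsto Kz\phi(g)$.*
3. *The solution is unique if and only if $K=G$. A strong solution exists if and only if $K=\{e\}$.*

Formula (2) is the case $W\equiv e$. For i.i.d. noise, Proposition 3.1 extends the description of the marginal laws to non-metrizable locally compact groups. So every group considered in [R1] is covered.

The third theorem computes $K$, $z$ and $W$. Let the noise be i.i.d. with law $\mu$. Let $G$ be second countable, and either a real Lie group (possibly disconnected) or a totally disconnected locally compact group. Call $(z,H)$ *admissible* if $H$ is a compact subgroup, $\alpha_z(H)=H$, and the appropriate one of the following conditions holds.

In the Lie case, with $d$ a $G$-invariant Riemannian distance on $G/H$, truncated at $1$:

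$$\sum_{n\ge0}\int d\big(\alpha_z^n(xz^{-1})H,\,H\big)^2\,\mu(dx)<\infty. \tag{5}$$

In the totally disconnected case:

$$\sum_{n\ge0}\mu\{x:\alpha_z^n(xz^{-1})\notin U\}<\infty\quad\text{for every neighbourhood }U\text{ of }H. \tag{6}$$

Put $\Pi_n=\xi_0\phi(\xi_{-1})\cdots\phi^{n-1}(\xi_{-n+1})$.

**Theorem C.** *In this setting, for every automorphism $\phi$, a solution exists if and only if some pair is admissible. If so, then for $\mu$-almost every $z$ there is a smallest subgroup $K_z$ such that $(z,K_z)$ is admissible. The limit*

$$W_0K_z=\lim_{n\to\infty}\Pi_nz_n^{-1}K_z$$

*exists almost surely and defines a complete reduction $(K_z,z,W)$. In particular, a strong solution exists if and only if $(z,\{e\})$ is admissible for some $z$.*

The main new point in Theorem C is the determination of $K$. Condition (5) involves no centring and no series of means.

Section 6 shows that (5) cannot be replaced by (6) on Lie groups. It also shows that [R1, Theorem 1.1] is false as stated. All references to [R1] are to the arXiv version of August 2010.

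## 2. Proof of Theorem A

The argument is in the spirit of Zimmer's cocycle reduction lemma [Zi], applied to a dense sequence of solutions at once.

For a Polish group $\Gamma$, let $\mathcal P(\Gamma)$ be its space of probability measures. Fix a Borel map $p:\mathcal P(\Gamma)\to\Gamma$ with $p(\nu)\in\operatorname{supp}\nu$ [Ke, 12.13].

The map $K\mapsto\omega_K$ is continuous on compact subgroups in the Hausdorff topology. Indeed, if $K_n\to K$, the $\omega_{K_n}$ are tight, and each limit point is a $K$-invariant probability on $K$.

**Lemma 2.1.** *Let $\Gamma$ act on $Z=\mathcal P(\Gamma)^{\mathbb N}$ by simultaneous left translation. The stabilizer of $\mathbf m\in Z$ is compact and depends on $\mathbf m$ in a Borel way. There are Borel maps $s:Z\to Z$ and $t:Z\to\Gamma$ such that $s$ is constant on orbits, $\mathbf m=t(\mathbf m)s(\mathbf m)$, and $e$ lies in the support of the first component of $s(\mathbf m)$.*

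*Proof.* Suppose $\mathbf m_n$ and $g_n\mathbf m_n$ both converge. By Prokhorov's theorem, some compact set $C$ has mass greater than $1/2$ for all their first components. Then $g_nC\cap C\neq\emptyset$, so $g_n\in CC^{-1}$.

It follows that orbits are closed, stabilizers are compact, and $\{\mathbf m:\operatorname{Stab}(\mathbf m)\subset U\}$ is open for every open $U$. The last fact shows that the stabilizer map is Borel.

Since orbits are closed and saturations of open sets are open, the orbit relation has a Borel selector [Ke, 12.16]. Translate each selected point $\mathbf n$ by $p(n^1)^{-1}$ to obtain $s$. The Borel set $\{(\mathbf m,g):g\,s(\mathbf m)=\mathbf m\}$ has nonempty compact sections, so it has a Borel uniformization $t$ [Ke, 18.18]. ∎

*Proof of Theorem A.* Take $\Gamma=G^{\mathbb Z}$. Almost surely, the set $X(\xi)$ of paths satisfying (1) is a left coset of the closed subgroup $\hat G$. Define continuous homomorphisms $\theta_k:\Gamma\to\Gamma$ by

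$$\theta_k(\eta)=(\dots,\eta_{k-1},\eta_k,\phi(\eta_k),\phi^2(\eta_k),\dots),$$

leaving the coordinates $j\le k$ unchanged. Each $\theta_k$ is the identity on $\hat G$. A random measure $m$ is a solution exactly when it is carried by $X(\xi)$ and $\theta_km$ is $\mathcal F_k$-measurable for every $k$.

The $\xi$-measurable random elements of $\mathcal P(\Gamma)$ form a separable metrizable space under convergence in probability. Choose a sequence $\mathbf m=(m^i)$ that is dense in the set of solutions, and put

$$\mathbf n=s(\mathbf m),\qquad Y=t(\mathbf m),\qquad K=\operatorname{Stab}(\mathbf n).$$

Since $e\in\operatorname{supp}n^1$, we have $Y\in\operatorname{supp}m^1\subset X(\xi)$. So every $n^i$ is carried by $\hat G$, and $K\subset\hat G$.

For every $k$ we have $\theta_k\mathbf m=\theta_k(Y)\mathbf n$. Therefore

$$\mathbf n=s(\theta_k\mathbf m),\qquad \theta_k(Y)K=t(\theta_k\mathbf m)K.$$

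The first identity shows that $\mathbf n$, and hence $K$, is $\mathcal T$-measurable.

Let $\nu$ be a $\mathcal T$-measurable, left $K$-invariant random probability on $\hat G$. By the second identity, $\theta_k(Y\nu)=t(\theta_k\mathbf m)\nu$, which is $\mathcal F_k$-measurable. So $Y\nu$ is a solution.

Conversely, any solution $m$ is an almost sure limit of some sequence $m^{i_j}$. Then $Y^{-1}m=\lim_j n^{i_j}$ is $\mathcal T$-measurable, left $K$-invariant and carried by $\hat G$. The map $\nu\mapsto Y\nu$ is plainly affine and injective, so it is an affine bijection.

It remains to find the extreme points. The measure $\omega_Kg$ is extreme because it is the only left $K$-invariant probability carried by $Kg$.

Conversely, let $\nu$ be extreme and put $g=p(\nu)$. For continuous $f:\hat G\to[0,1]$, set $\bar f(x)=\int f(\kappa x)\,\omega_K(d\kappa)$. The two probability measures $\big(1\pm(\bar f-\nu(\bar f))\big)\nu$ are $\mathcal T$-measurable and left $K$-invariant, and their average is $\nu$. Hence $\bar f$ is almost surely constant on $\operatorname{supp}\nu$, and

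$$\nu(f)=\nu(\bar f)=\bar f(g)=(\omega_Kg)(f).$$

Countably many such $f$ determine a measure, so $\nu=\omega_Kg$. ∎

## 3. Stationary noise

*Proof of Theorem B.* Since $\phi$ is invertible, a solution is determined by $\operatorname{Law}(\eta_0\mid\xi)$.

Let $(K,z,W)$ be a reduction and let $\nu$ be left $K$-invariant. Each $\nu_k=z_k\phi^k(\nu)$ is left $K$-invariant, and (3) gives

$$\xi_k\,\phi(W_{k-1}\nu_{k-1})=W_k\nu_k.$$

Give $\eta_0$ the conditional law $W_0\nu$ and define the other $\eta_k$ by (1). Then (4) holds. The past $(\eta_j)_{j\le k}$ is a function of $\eta_k$ and $(\xi_j)_{j\le k}$, so this is a solution.

Conversely, suppose a solution exists and apply Theorem A, identifying $\hat G$ with $G$. Now $K$ and $\nu$ are deterministic. The measure $Y_0\omega_K$ is $\mathcal F_0$-measurable. Put $W_0=p(Y_0\omega_K)$ and define $W_k$ by shifting the noise. The solutions are then exactly those with $\operatorname{Law}(\eta_0\mid\xi)=W_0\nu$.

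By stationarity, the time shift is an affine bijection of the set of solutions. So it sends the extremal solution with parameter $\omega_K$ to one with parameter $\omega_Kz$, for some $z$. This says that

$$\xi_1\,\phi(W_0\omega_K)=W_1\omega_Kz\quad\text{a.s.}$$

Taking supports gives $\xi_1\phi(W_0)\,\phi(K)=W_1z\,(z^{-1}Kz)$. Equal left cosets belong to the same subgroup. So $\phi(K)=z^{-1}Kz$, and (3) follows. Thus $(K,z,W)$ is a complete reduction.

Statements 1–3 follow from (4). For the last one, a solution is strong exactly when $\nu$ is a point mass. ∎

We shall use two operations that preserve reductions and completeness. One may replace $z$ by any point of $Kz$. One may also *conjugate by* $g\in G$, replacing $(K,z,W)$ by

$$(g^{-1}Kg,\ g^{-1}z\phi(g),\ Wg).$$

Triviality of $\mathcal T$ cannot be weakened to ergodicity in Theorem B. If $\xi$ is a uniformly started orbit of an irrational circle rotation, then $\mathcal T$ contains $\sigma(\xi)$. Every measurable choice of $\eta_0$ as a function of $\xi$ is then an extremal solution.

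The next proposition adapts Csiszár's shift-compactness method [Cs]. Measures here are Radon, and a solution means a sequence with $\lambda_k=\mu*\phi(\lambda_{k-1})$, as in [R1].

**Proposition 3.1.** *Let $G$ be any locally compact group and $\phi$ an automorphism. If a solution exists, there are a compact subgroup $K$, an element $z$ with $\alpha_z(K)=K$, and a probability $\gamma$ such that $\nu\mapsto(\gamma*z_k\phi^k(\nu))_k$ is an affine bijection from the left $K$-invariant probabilities onto the solutions.*

*Proof.* We use these standard facts [He, §1.2].

* Convolution is jointly continuous.
* If $(\sigma_n*\tau_n)$ is tight, so is $(\sigma_na_n)$ for suitable $a_n\in G$.
* If $(\sigma_n*\tau_n)$ and one of the two factor sequences are tight, so is the other.
* The right stabilizer of a probability $\sigma$ is compact, and it carries $\tau$ whenever $\sigma*\tau=\sigma$.

Write $\tilde\lambda_k=\phi^{-k}(\lambda_k)$ and $\mu_{k,l}=\phi^{-k}(\mu)*\cdots*\phi^{-l-1}(\mu)$ for $l<k$. The equation becomes $\tilde\lambda_k=\mu_{k,l}*\tilde\lambda_l$.

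Choose $a_l$ so that $(\mu_{0,l}a_l)_{l<0}$ is tight. Then $(\mu_{k,l}a_l)_l$ is tight for every $k$. Take limits as $l\to-\infty$ along a fixed free ultrafilter. The limits $\tilde\gamma_k=\lim\mu_{k,l}a_l$ define a solution. For any solution, $B(\tilde\lambda)=\lim a_l^{-1}\tilde\lambda_l$ exists and $\tilde\lambda_k=\tilde\gamma_k*B(\tilde\lambda)$.

Let $K$ be the common right stabilizer of the $\tilde\gamma_k$. Every solution equals $(\tilde\gamma_k*\nu)_k$ with $\nu=\omega_K*B(\tilde\lambda)$. Also $B(\tilde\gamma)$ is carried by $K$, so $B(\tilde\gamma*\nu)=B(\tilde\gamma)*\nu=\nu$ for left $K$-invariant $\nu$. This gives the bijection.

Put $\gamma_k=\phi^k(\tilde\gamma_k)$. This solution is extremal, hence so is $(\gamma_{k+1})_k$. Thus $\gamma_{k+1}=\gamma_k\phi^k(z)$ for some $z$ and all $k$, which gives $\gamma_k=\gamma_0z_k$. Finally, the group

$$\{g:\gamma_{k+1}\phi^k(g)=\gamma_{k+1}\text{ for all }k\}$$

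equals both $\phi(K)$ and $z^{-1}Kz$. Take $\gamma=\gamma_0$. ∎

## 4. A one-series theorem

In Sections 4 and 5, $G$ and the noise are as in Theorem C. Given $z$, write $\alpha=\alpha_z$ and $x_n=\xi_{-n}z^{-1}$. The $x_n$ are i.i.d. Since $\alpha^n(g)=z_n\phi^n(g)z_n^{-1}$, we have

$$P_n:=x_0\,\alpha(x_1)\cdots\alpha^{n-1}(x_{n-1})=\Pi_nz_n^{-1}.$$

**Proposition 4.1.** *Let $H$ be a compact subgroup with $\alpha(H)=H$. Then $P_nH$ converges almost surely if and only if $(z,H)$ is admissible.*

Both conditions imply (6). For admissibility this is immediate. If $P_nH$ converges, then $\alpha^n(x_n)\to H$, and the second Borel–Cantelli lemma gives (6). So we may assume (6) throughout the proof. In particular, $\alpha^n(x_n)\to H$ and $\alpha^n(x_0)\to H$ almost surely.

### The totally disconnected case

Here $H$ has a neighbourhood base of compact open subgroups $U\supset H$. If $g_n\to H$, then for each such $U$ the coset $g_0\cdots g_nU$ is eventually constant. These eventual cosets are compact and shrink to a single coset of $H$. Hence

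$$g_n\to H\quad\Longrightarrow\quad g_0\cdots g_nH\text{ converges}. \tag{7}$$

This proves the proposition in this case.

### The Lie case

We also write $\alpha$ for induced maps and their differentials. Let $\mathfrak s$ be the part of the Lie algebra belonging to the eigenvalues of $\alpha$ of modulus less than $1$. The contraction group

$$C=\{g:\alpha^n(g)\to e\}=\exp\mathfrak s$$

is a connected nilpotent analytic subgroup, normalized by $H$. Hazod and Siebert [HS] proved that

$$\{g:\alpha^n(g)\to H\}=CH. \tag{8}$$

The group $C$ need not be closed. Let $R$ be its closure, a connected nilpotent Lie group. Its compact subgroup $R\cap H$ is central. The connected nilpotent group $M=R/(R\cap H)$ is identified with the closed submanifold $RH/H$ of $G/H$. Both $H$ and $\alpha$ act on $M$ by automorphisms.

Split the Lie algebra of $M$ as $\mathfrak m=\mathfrak m^-\oplus\mathfrak m^0\oplus\mathfrak m^+$, according as the eigenvalues of $\alpha$ have modulus $<1$, $=1$ or $>1$.

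**Lemma 4.2.**

(i) *The splitting is $H$-invariant, and $\mathfrak m^0$ lies in the Lie algebra of a central torus of $M$. The group $H$ acts on $\mathfrak m^0$ through a finite group $F$ that commutes with some power $\alpha^p$, $p\ge1$.*

(ii) *If $Q$ is a convex combination of elements of $F$, then $I-Q\alpha$ is invertible on $\mathfrak m^0$. For each $h\in H$, the map $I-h\alpha$ is invertible on $\mathfrak m$.*

*Proof.* (i) The maximal compact subgroup $T$ of $M$ is a central torus, and $M/T$ is simply connected. Analytic subgroups of $M/T$ are closed, so the dense image of $C$ is all of $M/T$. Hence $\mathfrak m^0\oplus\mathfrak m^+\subset\mathfrak t$.

Since $\operatorname{Aut}(T)$ is discrete, $H$ acts on $\mathfrak t$ through a finite group. This group is normalized by $\alpha$, so it commutes with some $\alpha^p$. It therefore preserves $\mathfrak m^0$ and $\mathfrak m^+$. The space $\mathfrak m^-$ is the image of $\mathfrak s$, so it is $H$-invariant too.

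(ii) We first show that no eigenvalue of $\alpha$ on $\mathfrak t$ is a root of unity. Otherwise $T_1=(\alpha^q-I)T$ is a proper invariant subtorus for some $q\ge1$. Let $C'$ and $T'\ne\{e\}$ be the images of $C$ and $T$ in $M/T_1$. The map $\alpha^q$ fixes $T'$ pointwise and contracts $C'$, so $C'\cap T'=\{e\}$.

Give $C'$ its intrinsic Lie topology. Multiplication $C'\times T'\to M/T_1$ is then a continuous bijective homomorphism of connected Lie groups, hence a homeomorphism. So $C'$ is closed and proper, which contradicts its density.

Now $(Q\alpha)^p=Q'\alpha^p$, where $Q'$ is a convex combination of elements of $F$ and commutes with $\alpha^p$. If $1$ were an eigenvalue, there would be a complex vector $v\ne0$ with $\alpha^pv=\vartheta v$ and $Q'v=\vartheta^{-1}v$, where $|\vartheta|=1$. Strict convexity of an $F$-invariant Hermitian norm forces $fv=\vartheta^{-1}v$ for some $f\in F$. Then $\vartheta$ is a root of unity, a contradiction.

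Finally, $(h\alpha)^n\in H\alpha^n$ for all $n\in\mathbb Z$. So $h\alpha$ has no nonzero fixed vector in $\mathfrak m^\pm$. ∎

*Proof of Proposition 4.1 for Lie groups.* Fix an $H$-invariant Euclidean norm on $\mathfrak m$.

**Step 1: reduction to the neutral directions.** By (8), we can write $x_n=c_nh_n$ with $c_n\in C$ and $h_n\in H$ given by fixed Borel functions of $x_n$. Let $y_n\in\exp\mathfrak m^-$ be the image of $c_n$ in $M$, and put $u_n=h_0\alpha(h_1)\cdots\alpha^{n-1}(h_{n-1})$. As an element of $M$,

$$P_nH=\prod_{j=0}^{n-1}u_j(\alpha^jy_j).$$

Choose a bounded Borel map $\ell:M\to\mathfrak m$ equal to the logarithm near $e$. Decompose

$$\ell(\alpha^ny_n)=v_n^-+v_n+v_n^+\in\mathfrak m^-\oplus\mathfrak m^0\oplus\mathfrak m^+ .$$

Put $e_n=\ell(\alpha^{n+1}y_0)-\alpha\,\ell(\alpha^ny_0)$. Since $\ell\circ\alpha=\alpha\circ\ell$ near $e$, condition (6) gives $\sum_n\mathbb E|e_n|<\infty$. Solve the recursion forwards on $\mathfrak m^-$, and backwards on $\mathfrak m^+$ using the boundedness of $\ell$:

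$$\ell(\alpha^ny_0)^-=\alpha^n\ell(y_0)^-+\sum_{j<n}\alpha^{n-1-j}e_j^-,\qquad \ell(\alpha^ny_0)^+=-\sum_{j\ge n}\alpha^{n-1-j}e_j^+.$$

The powers of $\alpha$ appearing here decay geometrically, and $y_n$ has the law of $y_0$. With $b_n=\mathbb Ev_n$ and $\varepsilon_n=b_{n+1}-\alpha b_n$, we obtain

$$\sum_n\mathbb E\big(|v_n^-|+|v_n^+|\big)<\infty,\qquad \sum_n|\varepsilon_n|<\infty. \tag{9}$$

Near $e\in M$, the distance $d$ to the base point is comparable to $|\ell|$. By (6) and (9), condition (5) is therefore equivalent to $\sum_n\mathbb E|v_n|^2<\infty$.

Almost surely, for all large $n$,

$$u_n(\alpha^ny_n)=\exp\big(u_n(v_n^-+v_n^+)\big)\exp(u_nv_n).$$

The second factor is central, and the product of the first factors converges by (9). Also $v_n\to0$, and $\exp:\mathfrak t\to T$ is a covering map. So, almost surely, $P_nH$ converges if and only if $\sum_nu_nv_n$ converges.

**Step 2: removing the drift.** We use a martingale–coboundary decomposition, as in Gordin's method. Let $Q$ be the mean of the operator $h_0$ on $\mathfrak m^0$, and put

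$$Q_n=\alpha^nQ\alpha^{-n},\qquad B_n=\alpha^n(I-Q\alpha)^{-1}\alpha^{-n}.$$

By Lemma 4.2 these operators are well defined and periodic in $n$. They satisfy $B_n-Q_nB_{n+1}\alpha=I$. Define

$$r_n=B_nb_n,\qquad D_n=v_n+\alpha^n(h_n)\,r_{n+1}-r_n.$$

Then $\mathbb ED_n=Q_nB_{n+1}\varepsilon_n$, which is absolutely summable. Since $u_n\alpha^n(h_n)=u_{n+1}$,

$$\sum_{j<n}u_jD_j=\sum_{j<n}u_jv_j+u_nr_n-r_0.$$

Here $r_n\to0$ because $b_n\to0$. So $\sum u_nv_n$ converges exactly when $\sum u_n(D_n-\mathbb ED_n)$ converges.

The latter series is a martingale with bounded increments, since $D_n$ depends only on $x_n$, and $u_n$ only on $x_0,\dots,x_{n-1}$. Such a martingale converges, up to null sets, exactly where the conditional second moments of its increments are summable. Each $u_n$ is an isometry, so these moments are the constants $\mathbb E|D_n-\mathbb ED_n|^2$.

**Step 3: comparison of variances.** Since $y_0\in\exp\mathfrak m^-$, almost surely $\ell(\alpha^ny_0)\in\mathfrak m^-$ for all large $n$. Thus $\mathbb P(v_n\ne0)\to0$. By Cauchy–Schwarz,

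$$|b_n|\le\mathbb P(v_n\neq0)^{1/2}\|v_n\|_2=o(1)\,\|v_n\|_2.$$

The definition of $D_n$ gives, for a constant $c$,

$$|D_n-\mathbb ED_n-v_n|\le c\,(|b_n|+|\varepsilon_n|).$$

Hence $\sum\|D_n-\mathbb ED_n\|_2^2<\infty$ if and only if $\sum\|v_n\|_2^2<\infty$. By Step 1 this is condition (5). ∎

## 5. Proof of Theorem C

If $(z,H)$ is admissible, put $W_0H=\lim P_nH$, using a Borel section of $G\to G/H$. Then $W_0H=x_0\alpha(W_{-1})H$, which is (3). So every admissible pair gives a reduction, and hence a solution.

For the rest of the section, assume that a solution exists. We must show that a complete reduction arises from an admissible pair, with $z$ a typical point of $\mu$.

For a reduction $(K,z,W)$, let $o=K\in G/K$ and keep the notation $\alpha,x_n,P_n$. Let $d$ be a compatible $G$-invariant metric on $G/K$, which exists because $K$ is compact. The first lemma is a form of Csiszár's centring theorem [Cs].

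**Lemma 5.1.** *There are constants $a_n\in G$ such that:*

(a) *$P_na_no\to W_0o$ almost surely;*

(b) *$d(\alpha(a_n)o,\,a_{n+1}o)\to0$;*

(c) *$d(\alpha^n(x)a_{n+1}o,\,a_no)\to0$ for $\mu z^{-1}$-almost every $x$.*

*If $W_0$ and $x_0$ take values in a closed $\alpha$-invariant subgroup, the $a_n$ can be chosen in it. Moreover, if $W_0'$ is an independent copy of $W_0$, then $\alpha^n(W_0^{-1}W_0')\to K$ in probability.*

*Proof.* Let $\bar\gamma$ be the law of $W_0o$. By (3), $W_0o=P_n\alpha^n(W_{-n})o$. So the conditional law of $W_0o$ given $x_0,\dots,x_{n-1}$ is $P_n\alpha^n(\bar\gamma)$. By martingale convergence,

$$P_n\alpha^n(\bar\gamma)\to\delta_{W_0o}\quad\text{weakly, almost surely}. \tag{10}$$

Evaluate $a_n=P_n^{-1}W_0$ at one typical sample point. Invariance of $d$ gives

$$a_n^{-1}\alpha^n(\bar\gamma)\to\delta_o. \tag{11}$$

This proves the last two assertions. Comparing (10) with (11) gives (a). Applying $\alpha$ to (11) and comparing with (11) at index $n+1$ gives (b).

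By (a), almost surely

$$d(\alpha^n(x_n)a_{n+1}o,\,a_no)=d(P_{n+1}a_{n+1}o,\,P_na_no)\to0.$$

By the second Borel–Cantelli lemma, the probabilities that these distances exceed a given $\epsilon>0$ are summable. The first Borel–Cantelli lemma then gives (c). ∎

Property (b) says that $(a_no)$ is asymptotically an orbit of $\alpha$. We now replace it by a true orbit. In the Lie case we use two published results.

**Jaworski's theorem [Ja].** Let $\rho$ be a probability on a noncompact locally compact group $\Lambda$, whose support generates a dense subgroup. Suppose $\sup_g\rho^{*n}(Eg)\not\to0$ for some compact $E$. Then $\Lambda=N\rtimes\langle t\rangle$ with $\langle t\rangle\cong\mathbb Z$ and $\rho(Nt)=1$. Moreover, $t$ normalizes a compact subgroup $L\le N$ such that $t^ngt^{-n}\to L$ for every $g\in N$.

**Raja–Shah [RS, Corollary 3.2].** Let $\beta$ be a distal automorphism of a locally compact group, and $K$ a compact subgroup with $\beta(K)=K$. If $\beta^{n}(g)\to K$ along a subsequence, then $g\in K$.

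**Lemma 5.2.** *There are a complete reduction $(K,z,W)$ and constants $a_n$ as in Lemma 5.1 with the following property. For $\mu z^{-1}$-almost every $x$ there is $w\in G$ such that*

$$x\alpha(w)o=wo,\qquad d(\alpha^n(w)o,\,a_no)\to0. \tag{12}$$

*Proof for totally disconnected $G$.* Take any complete reduction and any $x$ satisfying (c). Put $X_n=x\alpha(x)\cdots\alpha^{n-1}(x)$ and $g_n=a_n^{-1}\alpha^n(x)a_{n+1}$. Then $g_n\to K$. By (7), the points

$$p_n=X_na_no=a_0g_0\cdots g_{n-1}o$$

converge to some $wo$. By (b), $d(x\alpha(p_n),p_{n+1})\to0$, so $x\alpha(w)o=wo$. It follows that $X_n\alpha^n(w)o=wo$, and therefore $d(\alpha^n(w)o,a_no)=d(wo,p_n)\to0$.

*Proof for Lie $G$.* Start with any complete reduction.

**Step 1: passing to a subgroup.** Let $\rho=\mu\otimes\delta_1$ on $G\rtimes_\phi\mathbb Z$. For any solution, $\eta_0=\Pi_n\phi^n(\eta_{-n})$ with independent factors. Hence $\sup_g\rho^{*n}(Eg)\ge\mathbb P(\eta_0\in E)$ for all compact $E\subset G$.

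Apply Jaworski's theorem to the closed subgroup $\Lambda$ generated by the support of $\rho$. The homomorphism $\Lambda\to\Lambda/N\cong\mathbb Z$ agrees with the projection to $\mathbb Z$ on that support, hence everywhere. So $N$ is a closed subgroup of $G$ and $t=(z_*,1)$ for some $z_*$. Thus $\mu(Nz_*)=1$, and $\alpha_*=\alpha_{z_*}$ contracts $N$ modulo $L$.

Consider the extremal solution with $\nu=\omega_K$. We have $N\eta_k=z_*\phi(N\eta_{k-1})$, so $N\eta_0$ is a function of $\eta_k$ for every $k$. Conditioning on an event determined by $N\eta_0$ therefore produces another solution. By extremality, $N\eta_0$ is almost surely constant.

After conjugating the reduction, we may thus assume that $W_0\in N$ and $K\subset N$. Then (3) gives $z\in Nz_*$.

**Step 2: passing to the closure of the contraction group.** Let $C=\exp\mathfrak s$ be the contraction group of $\alpha_*$ in $N$, and let $R=\overline C$. By (8), $N=CL$. So $C$ and $R$ are normal in $N$, and $N/R$ is compact.

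We claim that $\mathfrak s$ is also the contracted subalgebra of $\alpha=\alpha_z$ on $N$, for every $z\in Nz_*$. Write $z=clz_*$ with $c\in C$ and $l\in L$. The map $\operatorname{Ad}(c)$ is trivial on $\mathfrak n/\mathfrak s$ and on the lower central quotients of $\mathfrak s$, so it does not affect the eigenvalues there. Also $(\operatorname{Ad}(l)\alpha_*)^n\in\operatorname{Ad}(L)\alpha_*^n$ for all $n\in\mathbb Z$. Hence all eigenvalues of $\alpha$ on $\mathfrak s$ have modulus less than $1$, and none on $\mathfrak n/\mathfrak s$ does. This proves the claim.

Next, $\alpha$ is distal on the compact Lie group $J=N/R$. To see this, let $J^0$ be the identity component and $Z$ its connected centre. The group $J/J^0$ is finite. On the semisimple group $J^0/Z$, the map $\alpha$ is an isometry of the Killing metric. On the torus $Z$, it has determinant $\pm1$ and no eigenvalue of modulus less than $1$, so a power of it is unipotent by Kronecker's theorem. Each of these three actions is distal, hence so is the action on $J$.

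By Lemma 5.1, $\alpha^n(W_0^{-1}W_0')\to K$ almost surely along a subsequence. The Raja–Shah result, applied in $J$, gives $W_0^{-1}W_0'\in RK$ almost surely. So $W_0$ lies almost surely in one fixed coset $g_0RK$, with $g_0\in N$.

Conjugating by $g_0^{-1}$, we may assume that $W_0\in RK$, still with $K\subset N$ and $z\in Nz_*$. By (3), $x_0\in RK$ almost surely. Choose the constants $a_n$ of Lemma 5.1 in $RK$.

**Step 3: finding the orbit.** Apply Lemma 4.2 to $N$, $\alpha$ and $K$, so that $M=RK/K$. For $\kappa\in K$, the map $q\mapsto\kappa\alpha(q)$ of $M$ fixes $o$, and $1$ is not an eigenvalue of its derivative there.

By the implicit function theorem and compactness of $K$, there is a neighbourhood $V$ of $o$ in $M$ with the following property. For all $g\in RK$ close enough to $K$, the map $q\mapsto g\alpha(q)$ has exactly one fixed point in $V$, and this point tends to $o$ as $g\to K$.

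Let $x\in RK$ satisfy (c). By (b) and (c), $a_n^{-1}\alpha^n(x)\alpha(a_n)\to K$. So for large $n$ the map

$$f_n(q)=\alpha^n(x)\,\alpha(q)$$

has exactly one fixed point $q_n$ in $a_nV$, and $d(q_n,a_no)\to0$.

The point $\alpha(q_n)$ is fixed by $f_{n+1}$. By (b), it lies in $a_{n+1}V$ for large $n$. Uniqueness gives $q_{n+1}=\alpha(q_n)$ for all large $n$. Hence $q_n=\alpha^n(w)o$ for some $w$ and all large $n$. Applying $\alpha^{-n}$ to $f_n(q_n)=q_n$ gives $x\alpha(w)o=wo$, so (12) holds. ∎

*End of the proof of Theorem C.* Take $x$ and $w$ as in Lemma 5.2, and put $\zeta=xz$. This covers $\mu$-almost every $\zeta$.

Conjugating by $w^{-1}$ gives a complete reduction with

$$\tilde K=wKw^{-1},\qquad \tilde z=w\alpha(w)^{-1}z,\qquad \tilde W=Ww^{-1}.$$

By (12), $\zeta\in\tilde K\tilde z$. So $(\tilde K,\zeta,\tilde W)$ is also a complete reduction.

With $X_n=x\alpha(x)\cdots\alpha^{n-1}(x)$, we have $\zeta_n=X_nz_n$ and $X_n^{-1}wK=\alpha^n(w)K$. By (12) and Lemma 5.1(a),

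$$\Pi_n\zeta_n^{-1}wK=P_n\alpha^n(w)K\to W_0K\quad\text{a.s.}$$

Thus $\Pi_n\zeta_n^{-1}\tilde K\to\tilde W_0\tilde K$. By Proposition 4.1, $(\zeta,\tilde K)$ is admissible.

Now let $(\zeta,H)$ be any admissible pair, and put $V_0H=\lim\Pi_n\zeta_n^{-1}H$. Then $V_0\omega_H$ defines a solution. By completeness it equals $\tilde W_0\nu$ with $\nu$ left $\tilde K$-invariant. So the coset $S=\tilde W_0^{-1}V_0H=\operatorname{supp}\nu$ is left $\tilde K$-invariant.

The sequence $\Pi_n\zeta_n^{-1}$ is almost surely relatively compact, and its limit points lie in $\tilde W_0\tilde K\cap V_0H$. Hence $S$ meets $\tilde K$, and therefore contains it. In particular $e\in S$, so $S=H$ and $\tilde K\subset H$. This shows that $\tilde K=K_\zeta$.

Finally, a strong solution forces $K_\zeta=\{e\}$ by Theorem B. Conversely, an admissible pair $(z,\{e\})$ gives the strong solution $\eta_k=W_kz_k$. ∎

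**Remark.** In the totally disconnected case, $K_z$ is the closed subgroup $H$ generated by the points $g$ such that $\sum_n\mathbb P(\alpha_z^n(x_0)\in U)=\infty$ for every neighbourhood $U$ of $g$. Indeed, these points form an $\alpha_z$-invariant subset of $K_z$. For open $U\supset H$, the compact set $K_z\setminus U$ is covered by finitely many open sets with finite sum, so $(z,H)$ is admissible.

## 6. Two examples

### The square series is needed on Lie groups

Let $G=\mathbb R^4/\mathbb Z^4$, and let $\phi=A$ be the companion matrix of the irreducible Salem polynomial $t^4-t^3-t^2-t+1$. Then $\mathbb R^4=E^-\oplus E^0\oplus E^+$ with $\dim E^0=2$. Choose a Euclidean norm for which $A$ is isometric on $E^0$.

By irreducibility, the projection $\mathbb Z^4\to E^0$ is injective, so its image is not discrete. Choose $m_j\in\mathbb Z^4$ such that the numbers $\delta_j=|m_j^0|$ are positive, smaller than the injectivity radius, and tend to $0$. Let $y_j$ be the image of $m_j^-$ in $G$.

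We have $A^ny_j\to0$ as $n\to+\infty$. Since $y_j\equiv-m_j^0-m_j^+$, we also have $d(A^ny_j,0)\to\delta_j$ as $n\to-\infty$. So

$$L_j=\#\{n\in\mathbb Z:d(A^ny_j,0)>2\delta_j\}$$

is finite. Choose $p_j>0$ with $\sum p_j=1/2$ and $\sum p_jL_j<\infty$. Then choose $N_j$ so large that $p_j\sum_{n\ge0}d(A^{n-N_j}y_j,0)^2\ge1$.

Let $\mu$ give mass $1/2$ to $0$ and mass $p_j$ to $A^{-N_j}y_j$. For $z=0$ and $H=\{0\}$, condition (6) holds and (5) fails. Since $0$ is an atom of $\mu$, Theorem C shows that there is no strong solution.

### A counterexample to [R1, Theorem 1.1]

The proof in [R1] asserts that $G\rtimes_\phi\mathbb Z$ is pointwise distal whenever $G$ is pointwise distal and $\phi$ is distal. Both this assertion and the theorem fail in the following example. It uses the shift obstruction of [RS, Lemma 5.1].

Let $X=\{(n,j):n\ge1,\ j\in\mathbb Z/2n\mathbb Z\}$, and let $\sigma(n,j)=(n,j+1)$. Let $h$ be the involution that exchanges $(n,n)$ with $(n+1,0)$ for every $n$ and fixes all other points. Let $D$ be the discrete group generated by the $h_k=\sigma^kh\sigma^{-k}$, $k\in\mathbb Z$.

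The element $h_k$ is the product of the transpositions $(n,n+k)\leftrightarrow(n+1,k)$. Among the transpositions with $|k|\le r$, each one with $n>2r$ is disjoint from all the others. So $\langle h_k:|k|\le r\rangle$ has orbits of bounded size, and $D$ is a torsion group.

Put $B=(\mathbb Z/2\mathbb Z)^X$ and $G=B\rtimes D$, with automorphism

$$\phi(b,u)=(\sigma b,\ \sigma u\sigma^{-1}).$$

The group $G$ is locally compact and second countable. It is a torsion group, so it is pointwise distal. The automorphism $\phi$ is distal, because $G/B$ is discrete and all $\sigma$-orbits in $X$ are finite.

However, $\alpha_h$ acts on $B$ through the permutation $\tau=h\sigma$, which sends

$$(n,0)\mapsto(n,1)\mapsto\cdots\mapsto(n,n-1)\mapsto(n+1,0).$$

So the $\tau$-orbit of $x=(1,0)$ is infinite.

Write $\mathbf 1_y\in B$ for the indicator of $y\in X$. Let $\epsilon_k$ be independent fair bits, and put

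$$\xi_k=(\epsilon_k\mathbf 1_x)\,h,\qquad W_k=\sum_{n\ge0}\epsilon_{k-n}\mathbf 1_{\tau^nx}.$$

Then $\xi_k=W_kh\,\phi(W_{k-1})^{-1}$. So $(\{e\},h,W)$ is a reduction, and there is a strong solution with $\eta_0=W_0$.

The theorem in [R1] would make the law of $W_0$ left invariant under a subgroup $K_\mu$ with $\alpha_h(K_\mu)=K_\mu$ and $\mathbf 1_x\in K_\mu$. Such a subgroup contains $\mathbf 1_{\tau^{-1}x}$. This is impossible, because the coordinate of $W_0$ at $\tau^{-1}x$ is identically zero.

The argument of [R1] does apply if one assumes that $G\rtimes_\phi\mathbb Z$ itself is pointwise distal. Without that assumption, (2) must in general be replaced by (4).
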